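\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{L^2_a(\D)}
\newcommand{\Ah}{b^2(\D)}
\newcommand{\dd}{\,dA}
\numberwithin{equation}{section}
\begin{document}

\title[Toeplitz commutators and the biharmonic Green function]{Toeplitz commutators on the harmonic Bergman space via the biharmonic Green function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two theorems of Cui, Huang, Lu, and Zu that describe when a commutator of Toeplitz operators with bounded harmonic symbols on the harmonic Bergman space has finite rank and when it is compact. We write the commutator as a double integral of the biharmonic Green function of the disk against determinants of first derivatives of the symbols. One lemma on the moments of the Green function supplies the rigidity needed in both theorems. Its positivity, M\"obius covariance, and size then give the compactness criterion, with no passage to a half-plane and no general compactness theorem for the Toeplitz algebra. The same formula shows that a single matrix coefficient decides whether the two operators commute.
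\end{abstract}
\maketitle

\section{Introduction}\label{sec:introduction}

Toeplitz operators with analytic symbols always commute on the Bergman space, but rarely on the harmonic Bergman space. Cui, Huang, Lu, and Zu \cite{CHLZ} recently determined when two bounded harmonic symbols give a finite-rank or a compact commutator on the latter space. We derive both of their theorems from one integral formula.

Write $\D$ for the unit disk, $\T$ for its boundary, and $dA$ for normalized area measure. The analytic and the harmonic functions in $L^2(\D,dA)$ form the spaces $\A$ and $\Ah$. If $Q$ is the orthogonal projection onto $\Ah$, the Toeplitz operator with bounded symbol $f$ is $T_fu=Q(fu)$, $u\in\Ah$. We put
\[
 \tau(z)=1-|z|^2,\qquad
 \phi_\alpha(z)=\frac{\alpha-z}{1-\bar\alpha z},\qquad
 K_w(z)=\frac1{(1-z\bar w)^2}.
\]
We fix bounded harmonic functions $\varphi,\psi$ on $\D$ and set
\[
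 C=[T_\varphi,T_\psi]=T_\varphi T_\psi-T_\psi T_\varphi .
\]
Two functions are \emph{affinely dependent} if some nontrivial complex linear combination of them is constant.

On the Hardy space, commuting Toeplitz operators were described by Brown and Halmos \cite{BH}. For bounded harmonic symbols on $\A$, the commutators that vanish, have finite rank, or are compact were described by Axler and \v Cu\v ckovi\'c \cite{AC}, by Guo, Sun, and Zheng \cite{GSZ}, and by Stroethoff \cite{Stroethoff}, respectively. On $\Ah$, Choe and Lee \cite{CL} reduced the commuting problem to the case of one analytic and one coanalytic symbol. Tian, Wang, and Zhao \cite{TWZ} settled that case by means of a positive quadratic form in the Taylor coefficients.

The first theorem of \cite{CHLZ} concerns finite rank.

\begin{theorem}[{\cite[Theorem 1.1]{CHLZ}}]\label{thm:finite}
The commutator $C$ has finite rank exactly in the following cases:
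\begin{enumerate}
\item[\rm(i)] $\varphi$ and $\psi$ are affinely dependent;
\item[\rm(ii)] $\varphi$ and $\psi$ are analytic and have rational primitives;
\item[\rm(iii)] $\bar\varphi$ and $\bar\psi$ are analytic and have rational primitives.
\end{enumerate}
\end{theorem}

To state the second, let $\partial,\bar\partial$ be the Wirtinger derivatives, and put
\[
 J=\partial\varphi\,\bar\partial\psi-\partial\psi\,\bar\partial\varphi,\quad
 W_+=\partial\varphi\,\partial^2\psi-\partial\psi\,\partial^2\varphi,\quad
 W_-=\bar\partial\varphi\,\bar\partial^2\psi-\bar\partial\psi\,\bar\partial^2\varphi .
\]
The deviation from affine dependence on the hyperbolic disk of center $\alpha$ and radius $R$ is
\[
 d_R(\alpha)=\inf_{|\delta|^2+|\gamma|^2=1}\ \sup_{|\phi_\alpha(z)|<\tanh R}
 \bigl|\delta(\varphi(z)-\varphi(\alpha))+\gamma(\psi(z)-\psi(\alpha))\bigr|.
\]

\begin{theorem}[{\cite[Theorem 1.2]{CHLZ}}]\label{thm:compact}
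Each of the following statements implies the others:
\begin{enumerate}
\item[\rm(i)] $C$ is compact;
\item[\rm(ii)] $\tau^2|J|+\tau^3(|W_+|+|W_-|)$ tends to $0$ as $|z|\to1$;
\item[\rm(iii)] $\lim_{|\alpha|\to1}d_R(\alpha)=0$ for some $R>0$;
\item[\rm(iii$'$)] $\lim_{|\alpha|\to1}d_R(\alpha)=0$ for every $R>0$.
\end{enumerate}
\end{theorem}

The proofs in \cite{CHLZ} split $C$ into blocks built from analytic Toeplitz and small Hankel operators, and treat these through three weighted kernel lemmas. For compactness, the disk is rescaled to a half-plane, the rescaled projections and kernels are shown to converge, a second rigidity theorem is proved there, and a compactness theorem of Liu and Lin for the Toeplitz algebra is applied. Cui and Huang \cite{CH} have since extended the results to finite sums of products, relying on the same tools.

We start instead from Proposition~\ref{prop:formula}, which expresses all of $C$ through one explicit positive kernel, the biharmonic Green function. A single lemma on its moments, Lemma~\ref{lem:mixed}, takes the place of Lemmas 2.3, 2.4, 3.2, 3.3 and Proposition 2.5 of \cite{CHLZ}. Since the kernel is M\"obius covariant, boundary limits can be taken under an integral sign on the disk. Since it decays quickly, the Cauchy--Schwarz inequality replaces the theorem of Liu and Lin. Beyond textbook facts, which include the formula for the Green function, we use only Luecking's theorem \cite{Luecking}. That theorem is also used in \cite{CHLZ}.

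Several ingredients come from earlier work. The relation between $Q$ and the biharmonic Green function (Lemma~\ref{lem:green}) goes back to Zaremba; see Garabedian \cite{Garabedian}. The moments \eqref{eq:moments} are, up to normalization, the matrix entries computed in \cite{TWZ}. The idea of reaching Luecking's theorem through a fourth-order operation is from \cite{CHLZ}, and Proposition~\ref{prop:analytic} on analytic pairs is proved by a shortened form of the argument in \cite[Lemma 2.7 and Theorem 2.8]{CHLZ}. Limits of M\"obius translates and the Schur test are familiar tools for compactness on $\A$; see \cite{Zheng,Stroethoff,AZ}.

Section~\ref{sec:finite} contains the integral formula and the proof of Theorem~\ref{thm:finite}. Theorem~\ref{thm:compact} is proved in Section~\ref{sec:compact}. Section~\ref{sec:consequences} applies the formula to exact commutativity.

\section{Finite-rank commutators}\label{sec:finite}

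We write $\partial_+=\partial$, $\partial_-=\bar\partial$, $\Delta=\partial\bar\partial$, and $|\nabla u|^2=|\partial u|^2+|\bar\partial u|^2$. Double integrals are over $\D^2$ with respect to $dA(z)\,dA(w)$. For harmonic $u$ we have the standard estimates
\begin{equation}\label{eq:standard}
 \tau|\nabla u|\le c\|u\|_\infty,\qquad
 \tfrac23\|u-u(0)\|_2^2\le\int_\D\tau^2|\nabla u|^2\dd\le2\|u\|_2^2,
\end{equation}
where $c$ is an absolute constant. The functions $e_k=z^k$ and $e_{-k}=\bar z^k$, $k\ge0$, form an orthogonal basis of $\Ah$ with $\|e_k\|_2^2=1/(|k|+1)$, and therefore
\begin{equation}\label{eq:monomial}
 Q(z^p\bar z^q)=\frac{|p-q|+1}{\max(p,q)+1}\,e_{p-q}\qquad(p,q\ge0).
\end{equation}

\begin{theorem}[Luecking \cite{Luecking}]\label{thm:luecking}
Let $\mu$ be a complex Borel measure with compact support in $\C$. If the matrix $\bigl(\int z^n\bar z^m\,d\mu\bigr)_{m,n\ge0}$ has finite rank, then $\mu$ has finite support.
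\end{theorem}

The biharmonic Green function of the disk is
\[
 \Gamma(z,w)=|z-w|^2\log\Bigl|\frac{z-w}{1-\bar zw}\Bigr|^2+\tau(z)\tau(w).
\]
That is, for $f\in C^\infty(\overline\D)$ the function $\theta=\int_\D\Gamma(z,\cdot)f(z)\dd(z)$ lies in $C^\infty(\overline\D)$, satisfies $\Delta^2\theta=f$, and vanishes on $\T$ together with its gradient; see \cite[Chapter 3]{HKZ} and \cite[Chapter 2]{GGS}.

Put $t=|\phi_z(w)|^2$, so that $1-t=\tau(z)\tau(w)/|1-\bar zw|^2$. Then
\[
 \Gamma(z,w)=|1-\bar zw|^2(t\log t+1-t).
\]
Since $1-1/t<\log t<t-1$ for $0<t<1$, we get
\begin{equation}\label{eq:size}
 0<\Gamma(z,w)\le\frac{\tau(z)^2\tau(w)^2}{|1-\bar zw|^2}\le\tau(z)\tau(w).
\end{equation}
An automorphism $\phi$ of $\D$ preserves $t$ and satisfies $\tau\circ\phi=|\phi'|\tau$. Hence
\begin{equation}\label{eq:covariance}
 \Gamma(\phi(z),\phi(w))=|\phi'(z)|\,|\phi'(w)|\,\Gamma(z,w).
\end{equation}
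In particular, $\Gamma$ is unchanged when $z$ and $w$ are rotated through the same angle.

\begin{lemma}\label{lem:green}
For $f,g\in C^\infty(\overline\D)$,
\[
 \int_\D(f-Qf)\,g\dd=\iint\Gamma(z,w)\,\Delta f(z)\,\Delta g(w).
\]
\end{lemma}

\begin{proof}
Let $\theta=\int_\D\Gamma(z,\cdot)\Delta f(z)\dd(z)$. Green's identity gives $\int g\,\Delta\theta\dd=\int\theta\,\Delta g\dd$ for all $g\in C^\infty(\overline\D)$. Thus $\Delta\theta$ is orthogonal to the harmonic polynomials, hence to $\Ah$. Since $f-\Delta\theta$ is harmonic, $f-Qf=\Delta\theta$, and the lemma follows.
\end{proof}

For signs $\epsilon,\eta\in\{+,-\}$, define
\[
 \Omega_{\epsilon\eta}(z,w)=\partial_\epsilon\varphi(z)\,\partial_\eta\psi(w)-\partial_\epsilon\psi(z)\,\partial_\eta\varphi(w),
 \qquad |\Omega|^2=\sum_{\epsilon,\eta}|\Omega_{\epsilon\eta}|^2 .
\]
If $V_\epsilon=(\partial_\epsilon\varphi,\partial_\epsilon\psi)$, then $\Omega_{\epsilon\eta}(z,w)=\det(V_\epsilon(z),V_\eta(w))=-\Omega_{\eta\epsilon}(w,z)$. The symbols are affinely dependent exactly when all values of $V_+$ and $V_-$ lie in one complex line through the origin, that is, when $\Omega\equiv0$. By \eqref{eq:standard} and \eqref{eq:size},
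\begin{equation}\label{eq:bounded}
 \Gamma(z,w)|\Omega(z,w)|\le\tau(z)\tau(w)|\Omega(z,w)|\le 2c^2\|\varphi\|_\infty\|\psi\|_\infty .
\end{equation}

\begin{proposition}\label{prop:formula}
If $u$ and $v$ are harmonic in a neighborhood of $\overline\D$, then
\begin{equation}\label{eq:formula}
 \langle C\bar u,v\rangle=\sum_{\epsilon,\eta}\iint\Gamma(z,w)\,\Omega_{\epsilon\eta}(z,w)\,
 \overline{\partial_\epsilon u(z)\,\partial_\eta v(w)} .
\end{equation}
\end{proposition}

\begin{proof}
Adding and subtracting $\int\varphi\psi\bar u\bar v\dd$, we find
\[
 \langle C\bar u,v\rangle
 =\int_\D\bigl(\varphi\bar u-Q(\varphi\bar u)\bigr)\psi\bar v\dd
 -\int_\D\bigl(\psi\bar u-Q(\psi\bar u)\bigr)\varphi\bar v\dd .
\]
Harmonicity gives $\Delta(\varphi\bar u)=\sum_\epsilon\partial_\epsilon\varphi\,\overline{\partial_\epsilon u}$, and likewise for the other three products. So Lemma~\ref{lem:green} proves \eqref{eq:formula} for symbols smooth on $\overline\D$. In general, apply this to $\varphi(rz),\psi(rz)$ and let $r\uparrow1$. The Toeplitz operators are uniformly bounded and converge strongly, and the integrands converge boundedly by \eqref{eq:bounded}.
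\end{proof}

The next lemma serves both theorems. Let $A^1_1$ be the weighted Bergman space of analytic functions on $\D$ with $\|F\|=\int_\D|F|\tau\dd<\infty$. Polynomials are dense in it, and the mean value inequality bounds $\sup\tau^3|F|$ by a constant times $\|F\|$.

\begin{lemma}\label{lem:mixed}
Let $X(z,w)=\sum_{i=1}^NF_i(z)\overline{G_i(w)}$ with $F_i,G_i\in A^1_1$. If the matrix
\[
 Y_{mn}=\iint\Gamma(z,w)X(z,w)\,\bar z^{m-1}w^{n-1}\qquad(m,n\ge1)
\]
has finite rank, then $X\equiv0$.
\end{lemma}

\begin{proof}
Write $X=\sum_{p,q\ge1}x_{pq}z^{p-1}\bar w^{q-1}$, and put
\[
 \nu(m,n)=m(m+1)n(n+1),\qquad Z_{mn}=\nu(m,n)Y_{mn}.
\]
We claim that there are polynomials $c_1,\dots,c_4$, independent of $X$, such that
\begin{multline}\label{eq:difference}
 \sum_{j=0}^4(-1)^j\binom4jZ_{m+j,n+j}\\
 =\int_\D X(z,z)\,z^{n+1}\bar z^{m+1}\tau^4\dd
 +\sum_{s=1}^4\frac{c_s(m,n)\,x_{m+s,n+s}}{\nu(m+s,n+s)} .
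\end{multline}
For fixed $m,n$ and $X=F(z)\overline{G(w)}$, every term is a bounded sesquilinear form in $F,G\in A^1_1$, by \eqref{eq:size} and the growth bound above. So it suffices to check \eqref{eq:difference} for $X=z^{p-1}\bar w^{q-1}$.

By rotation invariance all terms then vanish unless $p-m=q-n$. Call this common value $s$. Lemma~\ref{lem:green} with $f=z^p\bar z^m$ and $g=z^n\bar z^q$, together with \eqref{eq:monomial}, gives
\[
 pqmn\,Y_{mn}=\frac1{p+n+1}-\frac{|s|+1}{(\max(p,m)+1)(\max(q,n)+1)} .
\]
Over the common denominator the numerator is $\min(p,m)\min(q,n)$. Hence
\begin{equation}\label{eq:moments}
 Y_{mn}=\frac1{(p+n+1)\,\nu(\max(p,m),\max(q,n))},
\end{equation}
which we rewrite as
\[
 Z_{mn}=\frac1{p+n+1}+\mathbf 1_{s>0}\,\frac{\kappa(p,q,s)}{\nu(p,q)},\qquad
 \kappa(p,q,s)=\frac{\nu(p-s,q-s)-\nu(p,q)}{p+q+1-s}.
\]
Since $\nu(-q-1,-p-1)=\nu(p,q)$, the quotient $\kappa$ is a polynomial in $p,q,s$, and it is cubic in $s$.

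Replacing $(m,n)$ by $(m+j,n+j)$ replaces $s$ by $s-j$. The fourth difference of $1/(p+n+1)=\int|z|^{2(p+n)}\dd$ is $\int|z|^{2(p+n)}\tau^4\dd$, which is the integral in \eqref{eq:difference}. The fourth difference of $\mathbf 1_{s>0}\,\kappa$ vanishes for $s\le0$, and also for $s\ge5$ because $\kappa$ is cubic. For $1\le s\le4$ it is the polynomial
\[
 c_s(m,n)=\sum_{j=0}^{s-1}(-1)^j\binom4j\kappa(m+s,n+s,s-j).
\]
This proves \eqref{eq:difference}.

Finite rank is preserved by sums, by shifts of the indices, and by multiplying the entries by a function of $m$ or a function of $n$. Both $(Y_{mn})$ and $(x_{pq})$ have finite rank, so the integrals in \eqref{eq:difference} form a matrix of finite rank. They are the moments of the finite measure $X(z,z)|z|^4\tau^4\dd$ on $\D$. This measure has no atoms, so it is zero by Theorem~\ref{thm:luecking}. Thus $X(z,z)\equiv0$, and every $x_{pq}$ vanishes.
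\end{proof}

\begin{proposition}\label{prop:analytic}
Let $a,b\in H^\infty(\D)$ have primitives $A,B$. Then $[T_a,T_b]$ has finite rank if and only if $a,b$ are affinely dependent or $A,B$ are both rational.
\end{proposition}

\begin{proof}
Write $[f]=f(z)-f(w)$ and $\rho=a(z)b(w)-b(z)a(w)$, and put
\[
 H_a(z,w)=\partial_z\partial_w\frac{zw[A]}{z-w}
 =\frac{z^2a(z)+w^2a(w)}{(z-w)^2}-\frac{2zw[A]}{(z-w)^3}.
\]
Then $T_a\overline{K_w}=H_a(\cdot,w)+a(w)(\overline{K_w}-1)$. For $a=z^p$ this follows from \eqref{eq:monomial} and $\overline{K_w}=\sum_n(n+1)w^n\bar z^n$, and the general case follows by summing the Taylor series of $a$. Applying the identity twice, we obtain
\begin{equation}\label{eq:theta}
 \Theta(z,w):=\bigl([T_a,T_b]\overline{K_w}\bigr)(z)=[a]H_b-[b]H_a-\rho=\frac{2zw\,\mathcal N}{(z-w)^3},
\end{equation}
where
\[
 \mathcal N=[A][b]-[B][a]+(z-w)\rho .
\]

Let $\mathcal M$ be the field of meromorphic functions on $\D$ and $\mathcal R$ the subfield of rational functions. Let $\mathcal E\cong\mathcal M\otimes_\C\mathcal M$ be the ring of finite sums $\sum f_j(z)g_j(w)$ with $f_j,g_j\in\mathcal M$; it is closed under differentiation. The commutator annihilates $\A$, and the vectors $\overline{K_w}$, with $w$ outside any discrete set, span a dense subspace of $\overline{\A}$. So the commutator has finite rank if and only if $\Theta\in\mathcal E$.

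If $A$ and $B$ are rational, then $[A]/(z-w)$ and $[B]/(z-w)$ lie in $\mathcal E$, and hence so do $H_a$, $H_b$, and $\Theta$. If $a,b$ are affinely dependent, the commutator is zero.

Conversely, let $\Theta\in\mathcal E$. By \eqref{eq:theta}, the ideal $(z-w)\mathcal E$ contains both $\mathcal N$ and
\[
 \partial_w\mathcal N=[B]a'(w)-[A]b'(w)+(z-w)\partial_w\rho .
\]
For $\mathcal R$-linear maps $\lambda,\mu\colon\mathcal M\to\mathcal M$, the map $\sum f_j(z)g_j(w)\mapsto\sum\lambda(f_j)\mu(g_j)$ from $\mathcal E$ to $\mathcal M$ is well defined and annihilates this ideal. Take any $\mathcal R$-linear $\lambda\colon\mathcal M\to\mathcal R$ with $\lambda(1)=0$. Using $\mu=\lambda$ on $\mathcal N$ and $\mu=\mathrm{id}$ on $\partial_w\mathcal N$, we get
\begin{equation}\label{eq:lambda}
 \lambda(A)\lambda(b)=\lambda(B)\lambda(a),\qquad \lambda(A)\,b'=\lambda(B)\,a' .
\end{equation}

Suppose that one of the primitives, say $A$, is not rational. Then $a'\not\equiv0$, and there is such a map $\lambda_0$ with $\lambda_0(A)=1$. Put $r=\lambda_0(B)\in\mathcal R$. The second identity in \eqref{eq:lambda} gives first $b'=ra'$, and then $\lambda(B-rA)=0$ for every $\lambda$. So $B-rA$ is rational, and so is its derivative $b-ra-r'A$. Applying $\lambda_0$ yields $r'=\lambda_0(b)-r\lambda_0(a)$, which is zero by the first identity in \eqref{eq:lambda}. Hence $r$ is constant, and $b'=ra'$ shows that $b-ra$ is constant.
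\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
In case (i), $C=0$. If both symbols are analytic, the theorem is Proposition~\ref{prop:analytic}. If both are coanalytic, apply that proposition to $C^*=-[T_{\bar\varphi},T_{\bar\psi}]$.

It remains to show that finite rank implies (i) when neither $V_+$ nor $V_-$ vanishes identically. By \eqref{eq:formula},
\[
 \langle C\bar z^m,\bar z^n\rangle=mn\iint\Gamma(z,w)\,\Omega_{+-}(z,w)\,\bar z^{m-1}w^{n-1}\qquad(m,n\ge1).
\]
Lemma~\ref{lem:mixed} applies to $X=\Omega_{+-}$ by \eqref{eq:standard}, and gives $\det(V_+(z),V_-(w))=0$ for all $z,w$. So all values of $V_+$ and $V_-$ lie in one line through the origin, which is (i).
\end{proof}

\section{Compact commutators}\label{sec:compact}

A \emph{limit pair} is a locally uniform limit $(\Phi,\Psi)$ of pairs $(\varphi\circ\phi_{\alpha_j},\psi\circ\phi_{\alpha_j})$ with $\alpha_j\to\zeta\in\T$. The functions $\Phi,\Psi$ are bounded and harmonic, and all derivatives converge locally uniformly. By normality, every sequence with $|\alpha_j|\to1$ has a subsequence that produces a limit pair. We write $\Omega^\alpha$ and $\Omega^\infty$ for the determinants $\Omega$ formed from $(\varphi\circ\phi_\alpha,\psi\circ\phi_\alpha)$ and from $(\Phi,\Psi)$. They satisfy \eqref{eq:bounded} with the same constant. We compare each statement of Theorem~\ref{thm:compact} with the condition
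\begin{equation}\tag{L}\label{eq:L}
 \text{every limit pair is affinely dependent.}
\end{equation}

\begin{lemma}\label{lem:necessity}
If $C$ is compact, then \eqref{eq:L} holds.
\end{lemma}

\begin{proof}
For $m\ge0$, define $u_{\alpha,m}$, analytic near $\overline\D$, by
\[
 u_{\alpha,m}(0)=0,\qquad u_{\alpha,m}'(z)=-\frac{\tau(\alpha)\,\phi_\alpha(z)^m}{(1-\bar\alpha z)^3}.
\]
Since $\tau(z)\le2|1-\bar\alpha z|$, we have $\int\tau^2|u_{\alpha,m}'|^2\dd\le4\tau(\alpha)^2\|K_\alpha\|_2^2=4$. By \eqref{eq:standard} these functions are bounded in $\Ah$. As $|\alpha|\to1$ they tend to zero locally uniformly, hence weakly, and so do their conjugates. They are chosen so that
\[
 (u_{\alpha,m}\circ\phi_\alpha)'(z)=\frac{(1-\bar\alpha z)z^m}{\tau(\alpha)},\qquad
 |\phi_\alpha'(z)|\,\overline{(u_{\alpha,m}\circ\phi_\alpha)'(z)}=\frac{\bar z^m}{1-\bar\alpha z}.
\]
Substitute $\phi_\alpha(z),\phi_\alpha(w)$ for $z,w$ in \eqref{eq:formula}. The chain rule absorbs the Jacobians, and \eqref{eq:covariance} gives
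\begin{align*}
 \langle C\overline{u_{\alpha,m}},u_{\alpha,n}\rangle
 &=\iint\Gamma(z,w)\,\frac{\Omega^\alpha_{++}(z,w)}{(1-\bar\alpha z)(1-\bar\alpha w)}\,\bar z^m\bar w^n,\\
 \langle C\overline{u_{\alpha,m}},\overline{u_{\alpha,n}}\rangle
 &=\iint\Gamma(z,w)\,\frac{\Omega^\alpha_{+-}(z,w)}{(1-\bar\alpha z)(1-\alpha\bar w)}\,\bar z^mw^n .
\end{align*}

Let $\alpha=\alpha_j\to\zeta$ along a sequence that produces a limit pair. The left sides tend to zero by compactness. The integrands converge pointwise. They are bounded in $L^{3/2}(\D^2)$ by \eqref{eq:bounded} and the inequality $|1-\bar\alpha z|\ge|z-\alpha|$, so they converge in $L^1$ by Vitali's theorem. Thus the functions
\[
 X^+=\frac{\Omega^\infty_{++}(z,w)}{(1-\bar\zeta z)(1-\bar\zeta w)},\qquad
 X^-=\frac{\Omega^\infty_{+-}(z,w)}{(1-\bar\zeta z)(1-\zeta\bar w)}
\]
satisfy $\iint\Gamma X^+\bar z^m\bar w^n=\iint\Gamma X^-\bar z^mw^n=0$ for all $m,n\ge0$.

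The function $X^-$ is a sum of two products $F(z)\overline{G(w)}$ with analytic factors of size $O(\tau(z)^{-1}|z-\zeta|^{-1})$. These factors belong to $A^1_1$, so $X^-\equiv0$ by Lemma~\ref{lem:mixed}.

The function $X^+$ is holomorphic on $\D^2$. Let $P_k$ be the homogeneous polynomial of degree $k$ in its Taylor series. Averaging over simultaneous rotations of $z$ and $w$ gives
\[
 0=\iint\Gamma X^+\overline{P_k}=\iint\Gamma\,|P_k|^2 .
\]
As $\Gamma>0$, every $P_k$ vanishes, and $X^+\equiv0$.

Hence $\Omega^\infty_{++}$, $\Omega^\infty_{+-}$, and $\Omega^\infty_{-+}$ vanish. The same argument for the compact operator $[T_{\bar\varphi},T_{\bar\psi}]=-C^*$ gives $\Omega^\infty_{--}\equiv0$. So $\Omega^\infty\equiv0$, as required.
\end{proof}

\begin{lemma}\label{lem:sufficiency}
If \eqref{eq:L} holds, then $C$ is compact.
\end{lemma}

\begin{proof}
The function $\omega(z,w)=\tau(z)\tau(w)|\Omega(z,w)|$ is bounded and symmetric. Put
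\[
 \sigma(\alpha)=\int_\D\frac{\omega(\alpha,w)}{|1-\bar\alpha w|^2}\Bigl(\frac{\tau(\alpha)}{\tau(w)}\Bigr)^{1/2}dA(w)
 =\int_\D\frac{\omega(\alpha,\phi_\alpha(z))}{\tau(z)^{1/2}\,|1-\bar\alpha z|}\dd(z),
\]
where we substituted $w=\phi_\alpha(z)$. The mean of the last integrand over the circle $|z|=r$ is $O\bigl((1-r)^{-1/2}\log\frac2{1-r}\bigr)$, uniformly in $\alpha$. This bound is integrable in $r$, so $\sigma$ is bounded. By \eqref{eq:L}, for each $z$ we have
\[
 \omega(\alpha,\phi_\alpha(z))=\tau(z)|\Omega^\alpha(0,z)|\longrightarrow0\qquad(|\alpha|\to1).
\]
Dominated convergence, first on each circle and then in $r$, shows that $\sigma(\alpha)\to0$ as $|\alpha|\to1$.

For harmonic polynomials $u,v$, formulas \eqref{eq:formula} and \eqref{eq:size} and the Cauchy--Schwarz inequality with weights $(\tau(z)/\tau(w))^{\pm1/4}$ give
\begin{equation}\label{eq:schur}
\begin{aligned}
 |\langle Cu,v\rangle|
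 &\le\iint\frac{\omega(z,w)}{|1-\bar zw|^2}\,\tau(z)|\nabla u(z)|\,\tau(w)|\nabla v(w)|\\
 &\le\Bigl(\int_\D\sigma\tau^2|\nabla u|^2\dd\Bigr)^{1/2}\Bigl(\int_\D\sigma\tau^2|\nabla v|^2\dd\Bigr)^{1/2}.
\end{aligned}
\end{equation}
By \eqref{eq:standard} and density,
\[
 \|Cu\|_2^2\le2\|\sigma\|_\infty\int_\D\sigma\tau^2|\nabla u|^2\dd\qquad(u\in\Ah).
\]
Let $u_j\to0$ weakly with $\|u_j\|_2\le1$. Then $\nabla u_j\to0$ locally uniformly, so the part of the integral over $|z|\le r$ tends to zero for each $r<1$. The rest is at most $2\sup_{|z|>r}\sigma(z)$, which is small for $r$ near $1$. Hence $\|Cu_j\|_2\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
By Lemmas~\ref{lem:necessity} and \ref{lem:sufficiency}, (i) is equivalent to \eqref{eq:L}. The other equivalences concern only the symbols and follow by normal families, as in \cite{CHLZ}.

Let $E(\varphi,\psi)$ denote the function in (ii). The chain rule gives
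\[
 E(\varphi\circ\phi_\alpha,\psi\circ\phi_\alpha)=E(\varphi,\psi)\circ\phi_\alpha,
\]
since $\phi_\alpha''$ drops out of $W_\pm$. If \eqref{eq:L} holds, then $E(\varphi,\psi)(\alpha_j)\to E(\Phi,\Psi)(0)=0$ along every sequence that produces a limit pair, and (ii) follows. If (ii) holds, every limit pair has $J=W_+=W_-=0$ on $\D$. The function $\Omega^\infty_{+-}$ is holomorphic in $(z,\bar w)$ and equals $J$ on the diagonal, so it vanishes. The analytic functions $\partial\Phi,\partial\Psi$ have Wronskian $W_+=0$, so they are linearly dependent and $\Omega^\infty_{++}\equiv0$. Likewise $\Omega^\infty_{--}\equiv0$. This gives \eqref{eq:L}.

Finally, fix any $R>0$. Along a sequence that produces $(\Phi,\Psi)$,
\[
 d_R(\alpha_j)\longrightarrow\min_{|\delta|^2+|\gamma|^2=1}\ \sup_{|z|<\tanh R}
 \bigl|\delta(\Phi(z)-\Phi(0))+\gamma(\Psi(z)-\Psi(0))\bigr| .
\]
A harmonic function on $\D$ that vanishes near $0$ vanishes identically. So the limit is zero exactly when $\Phi,\Psi$ are affinely dependent. Thus (iii) and (iii$'$) are each equivalent to \eqref{eq:L}.
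\end{proof}

\section{Consequences and examples}\label{sec:consequences}

The positivity of $\Gamma$ also gives a direct proof, for bounded symbols, of the commutativity criterion that results from \cite{CL} and \cite{TWZ}.

\begin{corollary}\label{cor:commuting}
For all bounded harmonic $\varphi,\psi$,
\[
 \bigl\langle[T_\varphi,T_\psi]\bar\varphi,\psi\bigr\rangle=\frac12\iint\Gamma(z,w)\,|\Omega(z,w)|^2 .
\]
Hence $T_\varphi$ and $T_\psi$ commute if and only if this one number is zero, which happens if and only if $\varphi,\psi$ are affinely dependent.
\end{corollary}

\begin{proof}
The boundedness of $\sigma$ in the proof of Lemma~\ref{lem:sufficiency} did not use \eqref{eq:L}. So the estimate \eqref{eq:schur} extends \eqref{eq:formula} to all $u,v\in\Ah$. Take $u=\varphi$ and $v=\psi$. Interchanging $(z,\epsilon)$ with $(w,\eta)$ preserves $\Gamma$ and changes the sign of $\Omega_{\epsilon\eta}(z,w)$. We may therefore replace $\partial_\epsilon\varphi(z)\partial_\eta\psi(w)$ by its antisymmetric part, which is $\frac12\Omega_{\epsilon\eta}(z,w)$. The last assertion follows from $\Gamma>0$.
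\end{proof}

\begin{example}
By \eqref{eq:moments}, $\iint\Gamma=\frac1{12}$, $\iint\Gamma|z|^2=\frac1{48}$, and $\iint\Gamma z\bar w=\frac1{144}$. For $(\varphi,\psi)=(\bar z,z)$ we have $|\Omega|^2=2$, so the number in Corollary~\ref{cor:commuting} is $\frac1{12}$. For $(\varphi,\psi)=(z,z^2)$ we have $|\Omega|^2=4|z-w|^2$, so it is $\frac1{18}$. These values agree with the identities $[T_{\bar z},T_z]z=z/6$ and $[T_z,T_{z^2}]\bar z=z^2/6$, which follow from \eqref{eq:monomial}.
\end{example}

\end{document}
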